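\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{fact}[teo]{Fact}
\newtheorem*{mainthm}{Main Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}
\newtheorem{exa}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rem}[teo]{Remark}

\newcommand{\sX}{\mathscr X}
\newcommand{\sC}{\mathscr C}
\newcommand{\sY}{\mathscr Y}
\newcommand{\sZ}{\mathscr Z}
\newcommand{\cN}{\mathcal N}
\newcommand{\bC}{\mathbb C}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Mst}{\overline{\mathcal M}_g}
\newcommand{\Msc}{\overline M_g}

\begin{document}

\title[Semi-stable reduction by rescaling]{Simultaneous semi-stable reduction for ADE curves by rescaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Casalaina-Martin and Laza proved that the wonderful blow-up of the Weyl cover resolves the moduli map from the deformation space of an ADE curve to $\Msc$. They also showed that a lift to the stack $\Mst$ is obstructed exactly along the divisors of type $A_{2n}$, and that square roots of these divisors remove the obstruction. We give a short proof that constructs the family of curves directly, by repeating one weighted blow-up. The proof is the same for all ADE types, and uses neither the de Jong--Oort extension theorem nor monodromy.
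\end{abstract}
\maketitle

\section*{Introduction}
The stable limit of a smoothing of a singular curve $X$ usually depends on the smoothing. Thus, for a mini-versal deformation $\sX\to B_X$, the moduli map $B_X\dashrightarrow\Msc$ is usually not a morphism. An explicit resolution of this map allows one to compare $\Msc$ with compactifications that admit worse singularities than nodes, such as those of the Hassett--Keel program. For curves with simple (ADE) singularities, Casalaina-Martin and Laza \cite{cml} found such a resolution in terms of root systems.

Their argument is indirect. The existence of the extended map comes from the theorem of de Jong--Oort \cite{djo} on families of curves over the complement of a normal crossing divisor. The behavior on the stack comes from the monodromy criterion for stable reduction and a computation in Artin groups. This leaves a question: {\it can one simply write down the family of curves?} We show that one can, and that doing so proves the whole theorem.

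To state it, let $\tilde B_X$ be the wonderful blow-up of the Weyl cover of $B_X$, and let $W_X$ be the Weyl group. Let $D\subset\tilde B_X$ be the union of the boundary divisors of type $A_{2n}$, $n\ge1$. Let $\tilde{\mathbb B}_X\to\tilde B_X$ be the stack obtained by taking a square root of each of these divisors; its generic stabilizers along $D$ are $\mathbb Z/2\mathbb Z$. (See Definitions \ref{dfnweyl} and \ref{dfnwond}.)

\begin{mainthm}[{\cite[Theorem 3.5, Corollaries 6.1 and 6.7]{cml}}]
Let $\sX\to B_X$ be a mini-versal deformation of an ADE curve $X$ of arithmetic genus $g\ge2$.
\begin{enumerate}
\item The moduli map extends to a morphism $\tilde B_X\to\Msc$, which factors through $\tilde B_X/W_X$.
\item The moduli map to the stack extends to a morphism $\tilde B_X\setminus D\to\Mst$, but does not extend to a neighborhood of any point of $D$.
\item The moduli map to the stack extends to a morphism $\tilde{\mathbb B}_X\to\Mst$.
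\end{enumerate}
\end{mainthm}

The idea is as follows. Over the Weyl cover, a singular point of $X$ deforms according to an equation $F(x,y,u)=0$, where $u$ lies in the reflection representation. The polynomial $F$ is weighted homogeneous. So if $u=tv$ for a function $t$ on the base, rescaling $x$ and $y$ by powers of $t$ turns the equation into $F(x',y',v)=0$. This rescaling is a chart of a weighted blow-up, and outside this chart the blow-up creates only nodes. In short, \emph{we may divide $u$ by $t$}. On the wonderful blow-up the roots are monomials, and after finitely many divisions they are all units. The family is then nodal. The powers of $t$ in the rescaling are integral except in type $A_{2n}$, and this accounts for $D$.

The weighted blow-up itself goes back to Pinkham \cite{pinkham} and Hassett \cite{hassett}. It is used in \cite[\S7]{cml} over the generic point of a divisor of type $A_n$, and Fedorchuk \cite{fedorchuk} has constructed simultaneous reductions in types $A$ and $D$ by means of hyperelliptic covers. Our contribution is an induction that applies the blow-up at every point of $\tilde{\mathbb B}_X$ and in every type.

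\subsection*{Outline of the paper}
Sections \ref{secweyl} and \ref{secwond} recall the Weyl cover and the wonderful blow-up. The construction is in Section \ref{secresc}, and the Main Theorem is deduced in Section \ref{secmod}. The results we quote are labeled as Facts; the stable reduction theorem is not among them. Section \ref{secother} compares the argument with earlier ones.

\subsection*{Notation and conventions}
The ground field is $\bC$. A \textbf{family of curves} is a proper flat morphism with reduced connected fibers of pure dimension one. The letter $S$ denotes a germ of a complex manifold at a point $0$, and we shrink representatives freely. For functions on $S$, we write $\phi\sim\psi$ if they differ by a unit.

A \textbf{root system} $R$ is a possibly empty orthogonal union of irreducible systems $R_1,\dots,R_k$ of type ADE. We view the roots as linear forms on the complex reflection representation $\fh_R=\prod\fh_{R_i}$ of the Weyl group $W_R$.

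\section{Weyl covers and local equations}\label{secweyl}
In this section we recall the equations of the deformation of an ADE singularity, and check that their form survives a change of base point. To each irreducible root system $R$ we attach a polynomial $f$ and integers $a,b,e,d$:
$$
\begin{array}{c|c|c|c|c|c|c}
R&A_{2n-1}&A_{2n}&D_n&E_6&E_7&E_8\\ \hline
f&y^2-x^{2n}&y^2-x^{2n+1}&xy^2-x^{n-1}&y^3-x^4&y^3-x^3y&y^3-x^5\\
a,b&1,n&2,2n+1&2,n-2&3,4&4,6&6,10\\
e&1&2&1&1&1&1\\
d&2n&4n+2&2n-2&12&18&30
\end{array}
$$
Here $d/e$ is the Coxeter number. Note that $e=e(R)$ equals $2$ exactly in type $A_{2n}$.

\begin{fact}[Brieskorn]\label{factb}
For irreducible $R$, there is a polynomial $F=F_R(x,y,u)$ on $\bC^2\times\fh_R$ which is $W_R$-invariant in $u$ and satisfies $F(x,y,0)=f$ and
\begin{equation}\label{eqhom}
F(\lambda^ax,\lambda^by,\lambda^eu)=\lambda^dF(x,y,u).
\end{equation}
The family $F=0$ over $\fh_R/W_R$ is a mini-versal deformation of the singularity $f=0$. Its discriminant is the image of the hyperplanes $\alpha=0$, $\alpha\in R$.
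\end{fact}

See \cite{brieskorn}, \cite[\S8.7]{slodowy} or \cite{km}. These references treat the surfaces $z^2=F$, which have the same deformation space and discriminant; for the curves themselves see also \cite[\S3]{thorne}. In type $A_n$, where the roots are differences $r_i-r_j$ of linear forms with $r_0+\dots+r_n=0$, we take $F=y^2-\prod_i(x-r_i(u))$.

By \eqref{eqhom}, the locus of singular points of the fibers is a weighted cone meeting the central fiber only at the origin. It is therefore finite over the base. By \eqref{eqhom} again, the next statement holds everywhere because it holds near the origin.

\begin{fact}[Simplicity \cite{arnold} and openness of versality \cite{teissier}]\label{factopen}
The fiber over any point of $\fh_R/W_R$ has only ADE singularities. The classifying map from the germ of $\fh_R/W_R$ at that point to the product of their mini-versal deformation spaces is smooth.
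\end{fact}

\subsection{The Weyl cover}
Let $R$ be any root system, and let $u=(u_1,\dots,u_k):S\to\fh_R$ be holomorphic. We do not require $u(0)=0$. Set
$$
\sY(R,u)=\coprod_{i=1}^k\{(x,y,s)\in\bC^2\times S: F_{R_i}(x,y,u_i(s))=0\}.
$$

\begin{dfn}
A family of curves $\sC\to S$ is \textbf{modeled on $(R,u)$} if a neighborhood in $\sY(R,u)$ of the singular set of the central fiber is $S$-isomorphic to an open subset of $\sC$, and all singular points of $\sC_0$ outside this subset are nodes.
\end{dfn}

Let $X$ be an ADE curve. Let $R_X$ have one irreducible component for each singular point of $X$, of the same type, and write $\fh_X$ and $W_X$ for its reflection representation and Weyl group. The deformations of the singular points give a classifying morphism $B_X\to\fh_X/W_X$. It is smooth because $H^2$ vanishes on a curve (see \cite{sernesi}, and \cite{elkik} for algebraicity). As usual, $B_X$ is a sufficiently small \'etale neighborhood of its base point, so that this morphism accounts for all singular points of all fibers.

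\begin{dfn}[Weyl cover]\label{dfnweyl}
The \textbf{Weyl cover} of $B_X$ is $B'_X=B_X\times_{\fh_X/W_X}\fh_X$.
\end{dfn}

Thus for any map $S\to B_X'$, the pull-back of $\sX$ is modeled on $(R_X,u)$, where $u$ is the composite $S\to B'_X\to\fh_X$.

\subsection{Recentering}
The next lemma is a form of the classical description of neighboring singularities (cf.\ \cite[\S6.5]{slodowy}).

\begin{lem}\label{lemcenter}
Let $\sC\to S$ be modeled on $(R,u)$, and let $R'=\{\alpha\in R:\alpha(u(0))=0\}$. Then $\sC$ is modeled on $(R',u')$ for some $u'$ with $\alpha(u')\sim\alpha(u)$ for all $\alpha\in R'$.
\end{lem}

\begin{proof}
We must identify $\sY(R,u)$ with $\sY(R',u')$ near the singular points of the central fibers. It suffices to do this when $R$ is irreducible, $S$ is the germ $(\fh_R,c)$, and $u$ is the identity.

Let $Q$ be the root system given by the singularities of the curve $F(x,y,c)=0$, and let $B$ be the germ of $\fh_R/W_R$ at the image of $c$. By Fact \ref{factopen}, $B\cong(\fh_Q/W_Q\times\bC^m,0)$, and near the singular points the family is induced from the first factor. The stabilizer of $c$ in $W_R$ is $W_{R'}$. So $B$ has two smooth Galois covers,
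$$
(\fh_R,c)\longrightarrow B\longleftarrow(\fh_Q\times\bC^m,0),
$$
with groups $W_{R'}$ and $W_Q$. By Fact \ref{factb}, both are branched exactly along the locus of singular fibers, with ramification index $2$. Hence a component of their normalized fiber product is unramified in codimension one over each of them. By purity of the branch locus it is isomorphic to each.

We obtain an isomorphism $\phi$ from the first cover to the second, and it conjugates $W_{R'}$ to $W_Q$. Its differential, scaled to an isometry on each non-trivial irreducible summand, identifies $R'$ with $Q$, since all roots have the same length. For $\alpha\in R'$, the map $\phi$ matches the fixed loci $\alpha=0$ of the corresponding reflections on the two sides. So we may take $u'=\operatorname{pr}_1\circ\,\phi$.
\end{proof}

\section{Wonderful blow-ups}\label{secwond}
We need only the local form of the roots on the wonderful blow-up. A subsystem $N\subseteq R$ is \textbf{parabolic} if it is the intersection of $R$ with a linear subspace. We call a set of irreducible subsystems \textbf{nested} if, for any two of its members, either one contains the other or they are orthogonal. The \textbf{wonderful blow-up} $\tilde\fh_R\to\fh_R$ is obtained by blowing up the strict transforms of the subspaces $N^\perp$, for $N$ irreducible and parabolic, in order of increasing dimension.

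\begin{fact}[{De Concini--Procesi \cite[\S\S1--3]{dcp}}]\label{factdcp}
The variety $\tilde\fh_R$ is smooth, and $W_R$ acts on it. The preimage of the root hyperplanes is a simple normal crossing divisor, with one component $\Delta_N$ for each irreducible parabolic $N\subseteq R$. Moreover:
\begin{enumerate}
\item the divisor of a root $\alpha$ is $\sum_{N\ni\alpha}\Delta_N$;
\item for each point $p$, the set $\{N: p\in\Delta_N\}$ is nested.
\end{enumerate}
\end{fact}

\begin{dfn}\label{dfnwond}
Set $\tilde B_X=B_X'\times_{\fh_X}\tilde\fh_X$. Write $\Delta_N$ also for the pull-back of $\Delta_N$ to $\tilde B_X$, and let $D=\bigcup_{e(N)=2}\Delta_N$. The stack $\tilde{\mathbb B}_X$ is the fiber product over $\tilde B_X$ of the square root stacks \cite{cadman} of the divisors $\Delta_N$ with $e(N)=2$.
\end{dfn}

Since $B'_X\to\fh_X$ is smooth, Fact \ref{factdcp} carries over to $\tilde B_X$. By Lemma \ref{lemcenter}, the curve over a general point of $\Delta_N$ has a single singularity, of type $N$. So $D$ is the $A_{2n}$ locus.

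The stack $\tilde{\mathbb B}_X$ is a smooth Deligne--Mumford stack with coarse space $\tilde B_X$, and it agrees with $\tilde B_X$ outside $D$. It has an \'etale cover by smooth varieties on which each $\Delta_N$ has an equation $\tau_N^{e(N)}$. At any point of such a chart, the set $\cN$ of those $N$ for which $\tau_N$ vanishes is nested, and every root $\alpha$ satisfies
\begin{equation}\label{eqmono}
\alpha(u)\sim\prod_{N\in\cN,\ N\ni\alpha}\tau_N^{e(N)}.
\end{equation}

\section{Explicit semi-stable reduction}\label{secresc}
We now remove the factors in \eqref{eqmono}, one at a time.

\subsection{Blowing up the total space}

\begin{lem}\label{lemresc}
Let $\sC\to S$ be modeled on $(R,u)$, and let $f,F,a,b,e$ be those of the component $R_1$. Suppose that $u_1=\tau^ev$, where $v:S\to\fh_{R_1}$ is holomorphic and $\tau$ is a non-zero function with $\tau(0)=0$. Then there are a family of curves $\sC'\to S$ modeled on $(R,(v,u_2,\dots,u_k))$ and an $S$-morphism $\sC'\to\sC$ which is an isomorphism over $\tau\ne0$.

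Moreover, a neighborhood of the whole central fiber of $\{F(x',y',v(s))=0\}$ is an open subset of $\sC'$, and there the morphism is given by $x=\tau^ax'$, $y=\tau^by'$.
\end{lem}

\begin{proof}
Since $u_1(0)=0$, the component $R_1$ corresponds to a single point of $\sC_0$. Near it, $\sC$ is a neighborhood of the origin in $\sY=\{F(x,y,\tau^ev)=0\}$. Let $\bC^*$ act on variables $(x',y',z,w)$ with weights $(a,b,1,-1)$, and set
$$
P=\bigl\{(x',y',z,w,s):\ (x',y',z)\ne0,\ \ zw=\tau(s),\ \ F(x',y',z^ev(s))=0\bigr\}\big/\,\bC^*.
$$
By \eqref{eqhom} this makes sense, and $(x,y)=(w^ax',w^by')$ defines a morphism $P\to\sY$. The morphism is proper, because $P$ is closed in the pull-back, by $(x,y,\tau)$, of the blow-up of $\bC^3$ with weights $(a,b,1)$. There are three kinds of points in $P$.

\smallskip
\emph{Points with $w\ne0$.} Setting $w=1$ identifies this open set with the complement in $\sY$ of the center $\{x=y=\tau=0\}$. The rest of $P$ maps into the center. We can therefore glue the modification $P\to\sY$ into $\sC$, and we obtain a proper morphism $\sC'\to\sC$.

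\smallskip
\emph{Points with $z\ne0$.} Setting $z=1$ gives $w=\tau$, and identifies this open set with $\{F(x',y',v(s))=0\}$.

\smallskip
\emph{Points with $z=w=0$.} At such a point $f(x',y')=0$ and $(x',y')\ne0$. Say $x'=x_0\ne0$; the case $y'\neq0$ is symmetric. Locally, $P$ is the quotient of the slice $x'=x_0$ by the stabilizer $\mu_\ell\subset\bC^*$ of the point. The curve $f=0$ is smooth away from the origin, so Euler's relation $ax'f_x+by'f_y=0$ forces $f_y\ne0$ at the point. On the slice, the equation $F=0$ therefore determines $y'$ as a function of $(z,s)$. Hence $P$ is locally
\begin{equation}\label{eqnode}
\{zw=\tau(s)\}/\mu_\ell=\{\xi\eta=\tau(s)^\ell\},\qquad \xi=z^\ell,\quad\eta=w^\ell,
\end{equation}
and the point is a node of its fiber.

\smallskip
In all three cases $\sC'\to S$ is flat, with reduced fibers of pure dimension one. The number of connected components of the fibers is then constant, and it is one where $\tau\ne0$. So $\sC'$ is a family of curves, and the three local descriptions give the remaining assertions.
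\end{proof}

\subsection{The induction}

\begin{pro}\label{promain}
Let $\sC\to S$ be modeled on $(R,u)$. Suppose that \eqref{eqmono} holds for all $\alpha\in R$, where $\cN$ is a nested set of irreducible subsystems of $R$ and the $\tau_N$ are non-zero functions vanishing at $0$. Then there is a family of nodal curves over $S$ which is isomorphic to $\sC$ over $\prod\tau_N\ne0$.
\end{pro}

\begin{proof}
We use induction on $|\cN|$. The roots vanishing at $u(0)$ are those lying in some member of $\cN$. By Lemma \ref{lemcenter} we may thus assume $R=\bigcup_{N\in\cN}N$. If $\cN$ is empty, then so is $R$, and $\sC$ is already nodal.

Otherwise, the maximal members of $\cN$ are irreducible, mutually orthogonal, and cover $R$. So they are the irreducible components of $R$, and in particular $R_1\in\cN$. Put $\tau=\tau_{R_1}$ and $e=e(R_1)$. Then $\tau^e$ divides $\alpha(u_1)$ for every $\alpha\in R_1$. These roots span the dual of $\fh_{R_1}$, so $u_1=\tau^ev$ with $v$ holomorphic. The family $\sC'$ of Lemma \ref{lemresc} satisfies the hypothesis with $\cN\setminus\{R_1\}$ in place of $\cN$.
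\end{proof}

\begin{exa}
Let $X$ have a single singularity, of type $E_6$, and take a point where $\cN$ is a chain $E_6\supset D_4\supset A_2$. The first blow-up attaches to the normalization of $X$ a tail of arithmetic genus $3$ with a $D_4$ point. The second separates the three branches at that point and joins them by a cuspidal cubic. The third replaces the cusp by a smooth elliptic tail. By \eqref{eqnode}, the nodes created in the three steps have equations $\xi\eta=\tau_{E_6}$, $\xi\eta=\tau_{D_4}^2$ and $\xi\eta=\tau_{A_2}$.
\end{exa}

\section{Morphisms to the moduli stack and the moduli scheme}\label{secmod}
To pass from Proposition \ref{promain} to the Main Theorem we use two basic properties of stable curves of genus $g\ge2$.

\begin{fact}\label{factst}
\begin{enumerate}
\item A family of nodal curves maps to a family of stable curves, its stable model. On each fiber the map contracts some smooth rational components and is an isomorphism elsewhere \cite[Tag 0E8A]{stacks}.
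\item The scheme of isomorphisms between two families of stable curves is finite over the base \cite[Theorem 1.11]{dm}. Hence, if the base is normal, an isomorphism over a dense Zariski open set extends uniquely.
\end{enumerate}
\end{fact}

Both statements apply to analytic families, since these are locally pulled back from algebraic ones. The following routine lemma returns us to the algebraic category.

\begin{lem}\label{lemalg}
Let $V$ be a smooth variety, and let $\sC$ be an algebraic family of stable curves over a dense open set $U\subseteq V$. If $\sC$ extends to an analytic family of stable curves near each point $p\in V$, then it extends to an algebraic one over $V$.
\end{lem}

\begin{proof}
By Fact \ref{factst}(2) and descent, it suffices to extend $\sC$ over an \'etale neighborhood of $p$. The analytic extension is induced by a map $\phi:(V,p)\to M$ to an affine \'etale chart of $\Mst$. The scheme $I=U\times_{\Mst}M$ is \'etale over $U$ and finite over $U\times M$. Let $Z$ be the normalization of $V\times M$ in $I$. Near $p$ we have a holomorphic section of $I\to U$ lying over the graph of $\phi$. Since $Z$ is finite over $V\times M$, Riemann's extension theorem extends it to a section of $Z\to V$. As $Z$ is normal of dimension $\dim V$, the map $Z\to V$ is \'etale along this section. The morphism $Z\to M$ gives the required family.
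\end{proof}

\subsection{Proof of the Main Theorem: the extensions}
At every point of an \'etale chart of $\tilde{\mathbb B}_X$, the pull-back of $\sX$ is modeled on $(R_X,u)$ and \eqref{eqmono} holds. By Proposition \ref{promain} and Fact \ref{factst}(1), the family of smooth curves extends near that point to a family of stable curves. By Lemma \ref{lemalg} it extends over the whole chart, and by Fact \ref{factst}(2) these extensions descend to $\tilde{\mathbb B}_X$. This proves (3). Restricting to the complement of $D$ gives the first assertion of (2).

The composite $\tilde{\mathbb B}_X\to\Mst\to\Msc$ factors through the coarse space $\tilde B_X$. The resulting morphism is $W_X$-invariant on a dense open set, hence everywhere. This proves (1).

\subsection{Proof of the Main Theorem: the obstruction}\label{secobs}
Let $N$ be of type $A_{2n}$. Every neighborhood of a point of $\Delta_N$ contains points of $\Delta_N$ lying on no other boundary divisor. Let $S$ be a disc transverse to $\Delta_N$ at such a point, with coordinate $t$, and let $\sC\to S$ be the pull-back of $\sX$. It suffices to show that no family of stable curves $\sZ\to S$ is isomorphic to $\sC$ over $t\ne0$.

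On $S$ we have $\alpha(u)\sim t$ for $\alpha\in N$, and the other roots are units. By Lemma \ref{lemcenter}, $\sC$ is modeled on $(N,tv)$, where no root of $N$ vanishes at $v(0)$. Pull back to the double cover $S'\to S$, $t=\tau^2$, and apply Lemma \ref{lemresc}. The central fiber of the resulting family $\sC'\to S'$ contains the affine curve
$$
T:\quad y'^2=\prod_{i=0}^{2n}\bigl(x'-r_i(v(0))\bigr).
$$
The numbers $r_i(v(0))$ are distinct, so $T$ is smooth of genus $n\ge1$. Thus $\sC'$ is nodal, and $T$ is not contracted in the stable model.

If $\sZ$ exists, then by Fact \ref{factst}(2) this stable model is $\sZ\times_SS'$. We obtain a morphism $\psi:\sC'\to\sZ$ which is generically injective on $T$. Over $\tau\ne0$ it is the projection $\sC\times_SS'\to\sC$, given near $T$ by
$$
(x',y',\tau)\longmapsto(x,y,t)=(\tau^2x',\ \tau^{2n+1}y',\ \tau^2).
$$
Therefore $\psi(x',y',\tau)=\psi(x',-y',-\tau)$. Letting $\tau\to0$, we find that $\psi$ identifies the points $(x',y')$ and $(x',-y')$ of $T$. This contradiction completes the proof. \qed

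\begin{rem}
In \cite[Corollary 6.3]{cml} the result is restated using the stack $\tilde B_X\times_{\Msc}\Mst$, whose coarse space is $\tilde B_X$. By (2), this stack has a section outside $D$ that does not extend over $D$. If $D\neq\emptyset$, no other section extends over $D$ either. To see this, let $G$ be the automorphism group of a general curve of genus $g$. It is trivial for $g>2$, and is generated by the hyperelliptic involution for $g=2$. In \S\ref{secobs} take $N$ of type $A_2$ and $S$ general. Over $t\neq0$, the family $\sZ$ given by a section differs from $\sC$ by a $G$-torsor, which becomes trivial on $S'$. The same argument then yields an element of $G$ acting non-trivially on $T$ and trivially on the other component of the limit, which has genus $g-1\geq1$. This is impossible, since elements of $G$ act by $\pm1$ on $H^0(\omega)$.
\end{rem}

\section{Connections with other work}\label{secother}
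\subsection{Tails}
The curve inserted in Lemma \ref{lemresc} is the closure of $F(x',y',v(0))=0$ in the weighted projective plane $\mathbb P(a,b,1)$. This is the compactification of a deformation of negative weight introduced by Pinkham \cite{pinkham}. Hassett \cite{hassett} showed that such curves are the tails of stable limits of one-parameter smoothings. For the induction, it matters that Lemma \ref{lemresc} allows both a base of any dimension and a singular tail.

\subsection{The proof of Casalaina-Martin and Laza}
The computation in \cite[\S7]{cml}, which is attributed there in essence to Tjurina, Brieskorn and Fedorchuk, corresponds to Lemma \ref{lemresc} in type $A_n$ with general $v(0)$. The cusp is worked out completely in \cite[\S1]{tour}. The observation that the obstruction comes from the hyperelliptic involution of the tail is also in \cite{cml}.

For curves, the monodromy computed in \cite[\S5]{cml} can be read off from \eqref{eqhom}. For general $v$, the affine curves $F(x,y,tv)=0$ are trivialized along the circle $|t|=1$ by $(x,y)\mapsto(t^{a/e}x,t^{b/e}y)$. After one turn this map is $(x,y)\mapsto(x,-y)$ in type $A_{2n}$, and the identity otherwise.

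\subsection{Hyperelliptic covers}
In types $A$ and $D$, Fedorchuk \cite{fedorchuk} describes the spaces of stable limits as iterated weighted blow-ups of weighted projective stacks. He interprets each stage as a moduli space of hyperelliptic covers, and deduces a simultaneous stable reduction. He also detects the $A_{2n}$ obstruction without monodromy, from the smoothness of the total space at the attaching node \cite[\S7]{fedorchuk}. In our notation, that is the case $\ell=1$ of \eqref{eqnode}. The induction above needs no modular description of the tails, which is why it also covers $E_6$, $E_7$ and $E_8$.

\begin{thebibliography}{CML13}

\bibitem[Arn72]{arnold}
V.~I. Arnold, \emph{Normal forms for functions near degenerate critical points, the Weyl groups of $A_k$, $D_k$, $E_k$ and Lagrangian singularities}, Funct. Anal. Appl. \textbf{6} (1972), 254--272.

\bibitem[Bri71]{brieskorn}
E.~Brieskorn, \emph{Singular elements of semi-simple algebraic groups}, Actes du Congr\`es International des Math\'ematiciens (Nice, 1970), Tome 2, Gauthier-Villars, 1971, 279--284.

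\bibitem[Cad07]{cadman}
C.~Cadman, \emph{Using stacks to impose tangency conditions on curves}, Amer. J. Math. \textbf{129} (2007), 405--427.

\bibitem[CM12]{tour}
S.~Casalaina-Martin, \emph{A tour of stable reduction with applications}, arXiv:1207.1048.

\bibitem[CML13]{cml}
S.~Casalaina-Martin and R.~Laza, \emph{Simultaneous semi-stable reduction for curves with ADE singularities}, Trans. Amer. Math. Soc. \textbf{365} (2013), 2271--2295; arXiv:1007.0265.

\bibitem[DCP95]{dcp}
C.~De Concini and C.~Procesi, \emph{Wonderful models of subspace arrangements}, Selecta Math. (N.S.) \textbf{1} (1995), 459--494.

\bibitem[dJO97]{djo}
A.~J. de Jong and F.~Oort, \emph{On extending families of curves}, J. Algebraic Geom. \textbf{6} (1997), 545--562.

\bibitem[DM69]{dm}
P.~Deligne and D.~Mumford, \emph{The irreducibility of the space of curves of given genus}, Publ. Math. IH\'ES \textbf{36} (1969), 75--109.

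\bibitem[Elk73]{elkik}
R.~Elkik, \emph{Solutions d'\'equations \`a coefficients dans un anneau hens\'elien}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{6} (1973), 553--603.

\bibitem[Fed14]{fedorchuk}
M.~Fedorchuk, \emph{Moduli spaces of hyperelliptic curves with A and D singularities}, Math. Z. \textbf{276} (2014), 299--328; arXiv:1007.4828.

\bibitem[Has00]{hassett}
B.~Hassett, \emph{Local stable reduction of plane curve singularities}, J. Reine Angew. Math. \textbf{520} (2000), 169--194.

\bibitem[KM92]{km}
S.~Katz and D.~R. Morrison, \emph{Gorenstein threefold singularities with small resolutions via invariant theory for Weyl groups}, J. Algebraic Geom. \textbf{1} (1992), 449--530.

\bibitem[Pin74]{pinkham}
H.~Pinkham, \emph{Deformations of algebraic varieties with $G_m$ action}, Ast\'erisque \textbf{20} (1974).

\bibitem[Ser06]{sernesi}
E.~Sernesi, \emph{Deformations of algebraic schemes}, Grundlehren Math. Wiss. 334, Springer, 2006.

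\bibitem[Slo80]{slodowy}
P.~Slodowy, \emph{Simple singularities and simple algebraic groups}, Lecture Notes in Math. 815, Springer, 1980.

\bibitem[Sta]{stacks}
The Stacks Project Authors, \emph{The Stacks Project}, chapter ``Moduli of Curves''.

\bibitem[Tei77]{teissier}
B.~Teissier, \emph{The hunting of invariants in the geometry of discriminants}, Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977, 565--678.

\bibitem[Tho13]{thorne}
J.~A. Thorne, \emph{Vinberg's representations and arithmetic invariant theory}, Algebra Number Theory \textbf{7} (2013), 2331--2368.

\end{thebibliography}
\end{document}
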